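\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\let\phi\varphi
\let\hat\widehat
\def\Q{\mathbf Q}\def\Z{\mathbf Z}\def\OO{\mathcal O}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\q{\mathfrak q}
\def\cc{\mathfrak c}\def\PP{\mathfrak P}
\def\LT{\mathrm{LT}}\def\GL{\mathrm{GL}}\def\rig{\mathrm{rig}}\def\sep{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title{Lubin's conjecture for Frobenius lifts in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
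We prove that a lift of Frobenius in any number of variables over $\Z_p$ is the quotient of an isogeny of a formal torus by a finite reflection group, as soon as it commutes with an automorphism having no root of unity as an eigenvalue. Nothing is assumed about its critical points. Over any $p$-adic field, we obtain a similar result for ordinary Frobenius lifts, with powers of a Lubin--Tate group in place of tori. Both follow from a classification of postcritically finite Frobenius lifts, which is also valid on singular germs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Let $K/\Q_p$ be a finite extension, let $\pi$ be a uniformizer of $\OO_K$ and let $q$ be the cardinality of the residue field. Lubin predicted in \cite{Lub94} that formal groups account for all commutation between invertible and noninvertible power series over $\OO_K$. Since a formal group can be divided by a finite group of automorphisms, the prediction has to be stated in terms of semiconjugacy, as in \cite{Poy24}.

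\begin{conj}\label{conj}
Let $P,U\in T\cdot\OO_K[\![T]\!]$ commute, with $P$ noninvertible and nonzero modulo $\pi$, and with $U'(0)$ a unit of infinite order. Then, over the integers of a finite extension of $K$, there are endomorphisms $P_S,U_S$ of a formal group $S$ and a nonzero series $h$ without constant term such that $P\circ h=h\circ P_S$ and $U\circ h=h\circ U_S$.
\end{conj}

When the iterates of $P$ have simple roots and $P'(0)$ is a uniformizer of $\Z_p$, there are results of Specter \cite{Spe18} and Berger \cite{Ber19} over $\Z_p$, and of Debaisieux \cite{Deb26} in height one over any $\OO_K$. For multiple roots, Berger \cite{Ber19} treated certain series whose iterates have nonzero roots of constant multiplicity, and Poyeton \cite{Poy24} treated the Frobenius lifts $P\equiv T^p$. These results concern one variable, and they begin with the Newton polygons of the iterates of $P$.

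In this note we consider Frobenius lifts in any number of variables, with arbitrary critical locus. The critical points now form hypersurfaces, and the finite group to be found is no longer cyclic. Let $\LT$ be the Lubin--Tate group with $[\pi](T)=\pi T+T^q$. We call an invertible matrix \emph{nonresonant} if no nonempty product of its eigenvalues, with repetitions allowed, is equal to $1$.

\begin{theo}\label{A}
Let $P,U\in\OO_K[\![T_1,\dots,T_n]\!]^n$ fix $0$ and commute, with $U$ invertible and $P\equiv(T_1^q,\dots,T_n^q)\bmod\pi$. Assume one of the following:
\begin{enumerate}
\item[(a)] $K=\Q_p$, and no eigenvalue of $U'(0)$ is a root of unity;
\item[(b)] $\det(P'/\pi)\not\equiv0\bmod\pi$, and $U'(0)$ is nonresonant.
\end{enumerate}
Then there are a finite unramified extension $E/K$, a formal group $S$ over $\OO_E$ which is an unramified twist of $\LT^n$, endomorphisms $P_S,U_S$ of $S$, and $h\in\OO_E[\![T_1,\dots,T_n]\!]^n$ such that
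$$P\circ h=h\circ P_S,\qquad U\circ h=h\circ U_S.$$
The map $h$ is the quotient of $S$ by a finite reflection group $G\subset\GL_n(\OO_K)$.
\end{theo}

A reflection is here any element of finite order fixing a hyperplane. Every complex reflection group occurs, for suitable $K$ with $p$ prime to its order. For $n=1$ both hypotheses on $U$ are Lubin's, and case (a) is contained in \cite{Poy24}.

Theorem \ref{A} comes from a more general statement, which allows singularities and includes a criterion that does not mention $U$. Let $W$ be the ring of integers of the completed maximal unramified extension $\breve K$ of $K$, with residue field $k$ and Frobenius $\sigma$. A \emph{$\delta$-domain} is a complete noetherian local domain $R\supset W$ with residue field $k$, together with a $\sigma$-semilinear endomorphism $\phi$ such that $\phi(x)\equiv x^q\bmod\pi$. The scheme $X=\Spec R[1/\pi]$ has a unique closed point $o$ fixed by $\phi$. We say that:
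\begin{itemize}
\item $R$ is \emph{stable} if $\phi$ is \'etale at $o$;
\item $R$ is \emph{ordinary} if $R$ is normal, $R/\pi$ is regular in codimension one, and $d\phi/\pi$ is generically invertible modulo $\pi$;
\item $\phi$ is \emph{postcritically finite} if every prime divisor of $X$ along which $\phi$ ramifies has a finite forward orbit.
\end{itemize}

\begin{theo}\label{B}
For a stable ordinary $\delta$-domain $R$ of dimension $n+1$, the following are equivalent:
\begin{enumerate}
\item $R$ is the ring of invariants of a finite group $G\subset\GL_n(\OO_K)$ acting on $\LT^n_W$, and $\phi$ is induced by $\sigma$ and $[\pi]$;
\item $\phi$ is postcritically finite;
\item $\phi$ commutes with a $W$-automorphism whose action on the cotangent space of $X$ at $o$ is nonresonant.
\end{enumerate}
The group $G$ is unique up to conjugacy. If $K=\Q_p$, every normal $\delta$-domain is ordinary, and these conditions are also equivalent to:
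\begin{enumerate}
\item[(4)] $\phi$ commutes with a $W$-automorphism $u$ such that $o$ is an isolated fixed point of $u^j$ for all $j\geq1$.
\end{enumerate}
\end{theo}

The implication $(2)\Rightarrow(1)$ is in contrast with complex dynamics, where quotients of group endomorphisms are rare among postcritically finite maps.

The route from commutation to postcritical finiteness, and then to an orbifold covering, is the one followed for commuting holomorphic maps by Eremenko \cite{Ere90} and by Dinh and Sibony \cite{DS02}. The proofs of these steps are different here. We also use Dwork's lemma and the Frobenius-invariant differential forms which underlie Mochizuki's canonical coordinates \cite{Moc96}. Theorem \ref{preper} is a nonlinear relative of Chai's rigidity theorem \cite{Cha08}, and conclusion (1) resembles the theorem of Adams and Wilkerson \cite{AW80} on algebras with Steenrod operations.

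\subsection*{Organization of the note}
Sections 1 and 2 contain the commutative algebra of Frobenius lifts. Section 3 shows that a postcritically finite lift is a self-covering of an orbifold, and section 4 uniformizes this orbifold by a formal group. Section 5 proves that a commuting automorphism forces postcritical finiteness. The two theorems are deduced in section 6.

\section{Frobenius lifts}
Let $R$ be a $\delta$-domain of dimension $n+1$ with maximal ideal $\m$. The map $\phi$ is finite, since it is so modulo $\pi$, and it is injective for dimension reasons. It fixes every prime containing $\pi$. We put $\delta(x)=(\phi(x)-x^q)/\pi$, and a \emph{$\delta$-ideal} is an ideal stable under $\delta$. A \emph{divisor} means a prime divisor of $X$. We often use Chevalley's lemma: in a complete noetherian local ring, a decreasing sequence of ideals with zero intersection tends to zero adically.

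\begin{lemm}\label{oneprime}
Let $A\supset\OO_K$ be a normal complete noetherian local domain with $\pi\in\m_A$, and let $\phi$ be a finite injective $\OO_K$-endomorphism of $A$. If $\PP$ is a minimal prime of $\pi A$ such that $\phi(x)\equiv x^q\bmod\PP$ for all $x$, then $\PP$ is the only minimal prime of $\pi A$.
\end{lemm}
\begin{proof}
Let $\PP'$ be another one. The map $\phi$ permutes the minimal primes of $\pi A$. Replacing $(\phi,q)$ by a power, we may assume that each is its own unique preimage. The ramification indices are $1$ because $\phi(\pi)=\pi$. Put $d=\deg\phi$, which is $>1$ since $\Frac(A/\PP)$ is imperfect, and $\mathcal N=\phi^{-1}\circ N_{A/\phi(A)}$. Then
$$v_{\PP'}(\mathcal Nx)=d\,v_{\PP'}(x),\qquad(\mathcal Nx)^q\equiv x^d\bmod\PP.$$

There is $c>0$ such that $\ord_{\m_A}\geq c\,v_{\PP'}$ on $A$. Indeed, $A$ is finite over a regular local ring $B$ by Cohen's theorem, and $\ord_{\m_B}N_{A/B}(y)\geq v_{\PP'}(y)$. The left side is a fixed positive linear combination of divisorial valuations of $y$ centered at $\m_A$. By the Izumi--Rees theorem \cite{Ree89}, each such valuation on a complete local domain is bounded by a constant multiple of $\ord_{\m_A}$.

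Take $x\in\PP'\setminus\PP$ and a discrete valuation $w$ on $A/\PP$ centered at $\m_A$. Then $d^mw(x)=q^mw(\mathcal N^mx)\geq q^mc\,d^mw(\m_A)$ for all $m$, which is absurd.
\end{proof}

\begin{prop}\label{normalization}
The normalization $R'$ of $R$ is a $\delta$-domain, $\pi R'$ is prime, and $\deg\phi=q^n$.
\end{prop}
\begin{proof}
Let $R^+$ be the ring of $x\in R[1/\pi]$ such that $\phi^m(x)\in R$ for some $m$. It lies in $R'$, and $\phi$ lifts Frobenius on it. If $x\in R^+$ and $x^q\in\pi R^+$, then $\phi(x/\pi)\in R^+$, so $x\in\pi R^+$. Thus $R^+/\pi$ is reduced, and the localizations of $R^+$ at the minimal primes of $\pi$ are discrete valuation rings with uniformizer $\pi$. They are therefore also those of $R'$. For $x\in R'$, the element $\delta(x)$ lies in all these rings and in $R'[1/\pi]$, hence in $R'$. Lemma \ref{oneprime} now shows that $\pi R'$ is prime. If $F=\Frac(R'/\pi)$, then $\deg\phi=[F:F^q]=q^n$.
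\end{proof}

Let $\p\ni\pi$ be a prime of $R$, with residue field $\kappa(\p)$. Every $h\in R_\p$ has Witt components $h_i\in R_\p$, defined by
\begin{equation}\label{ghost}
\phi^m(h)=\sum_{i=0}^m\pi^ih_i^{q^{m-i}}\qquad(m\geq0).
\end{equation}
They lie in the $\delta$-ideal generated by $h$. Reducing them modulo $\p$ gives a Frobenius-equivariant homomorphism $\theta_\p:R_\p\to W_{\OO_K}(\kappa(\p)^{\mathrm{perf}})$ to the ramified Witt vectors. The $\pi$-adic valuation of $\theta_\p(h)$ is the least $i$ such that $h_i$ is a unit. The kernel $\q_\p\subset\p$ of $\theta_\p$ on $R$ is a prime fixed by $\phi$, and $\pi\notin\q_\p$.

For $\p=\m$ we get a retraction $R\to W$. Its kernel $I$ is a $\delta$-ideal, and defines the point $o$. We have $\phi(I)\subset\m I$. We write $(\hat R_o,\n)$ for the completed local ring of $X$ at $o$, and $\Lambda=\bigcup_m\phi^{-m}(o)\subset X$.

\begin{lemm}\label{witt}
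Let $\cc\subset\p$ be a prime with $\pi\notin\cc$, let $w$ be a discrete valuation on $R/\cc$ centered at $\p$ with $w(\pi)=1$, and let $h\in R_\p$.
\begin{enumerate}
\item If $\theta_\p(h)=0$, then $w(\phi^mh)\to\infty$. If $\theta_\p(h)$ has valuation $i$, then $w(\phi^mh-\pi^ih_i^{q^{m-i}})>i$ as soon as $m$ is large in terms of $i$ and $w$.
\item For every $N$, we have $\phi^{-m}(\cc)\subset\q_\p+\m^N$ for $m\gg0$.
\item If $\cc$ is periodic under $\phi$, then it is fixed, $\cc\subset I$, and $\cc=\q_\p$ for every minimal prime $\p$ of $\cc+\pi R$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (1) is read off from \eqref{ghost}. It implies that $\phi^{-m}(\cc)\subset\theta_\p^{-1}(\pi^i)$ for $m\gg0$, and (2) follows by Chevalley's lemma in $R/\q_\p$. If $\cc$ is periodic, (2) gives $\cc\subset\q_\p\subsetneq\p$ for every $\p\supset\cc+\pi R$, whence (3).
\end{proof}

\begin{lemm}\label{finite}
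Let $J$ be a $\delta$-ideal such that $o$ is an isolated point of $V(J)\cap X$. Then $R/J$ is finite over $W$ and $V(J)\cap X\subset\Lambda$.
\end{lemm}
\begin{proof}
No minimal prime $\p$ of $J$ contains $\pi$, as otherwise $J\subset\q_\p\subsetneq\p$. The map $\phi$ acts on the finite set of components of $V(J)$ of maximal dimension. One of them is periodic, so it contains $o$ and has dimension $1$. Hence $R/J$ is finite over $W$. Every point of the finite set $V(J)\cap X$ is preperiodic, and $o$ is the only periodic one.
\end{proof}

\begin{lemm}\label{stable}
Assume that $R$ is stable and normal.
\begin{enumerate}
\item If $R\to R'$ is a finite morphism of $\delta$-domains, not necessarily injective, and $R'$ is normal, then $R'$ is stable.
\item A nonempty closed subset $Z\subset X$ with $\phi^{-1}(Z)\subset Z$ is equal to $X$.
\item $\Lambda$ is dense in $X$, and $\Lambda\cap D$ is dense in $D$ for every divisor $D$ fixed by $\phi$.
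\end{enumerate}
\end{lemm}
\begin{proof}
(1) The normal domain $\hat R'_o$ is finite over the image of $\hat R_o$, on which $\phi$ is bijective. So $\phi$ has degree $1$ on $\hat R'_o$, and is an automorphism of it.

(2) Replacing $Z$ by $\phi^{-m}(Z)$, we may assume that $\phi^{-1}(Z)=Z$. Then $\phi$ permutes the components of maximal dimension. By lemma \ref{witt}, such a component $Y$ is fixed and contains $o$. Its generic point is therefore its own unique preimage, and $\phi$ is \'etale there. Hence $q^n=\deg(\phi|_Y)=q^{\dim Y}$.

(3) The map $\phi$ is open because $R$ is normal, so (2) applies to the closure of $\Lambda$. For $D$, apply this to the normalization of the corresponding quotient of $R$, using (1).
\end{proof}

\section{Ordinary Frobenius lifts}
Assume that $R$ is normal, and let $\xi$ be the prime $\pi R$. Let $\Omega$ be the module of continuous differentials of $R/W$. It is finitely generated. It is free of rank $n$ at the regular points of $X$, and at the primes $\p\ni\pi$ where $R/\pi$ is regular. At such a prime it carries the semilinear operator $\Phi=\phi^*/\pi$, with $\Phi(dx)=(q/\pi)x^{q-1}dx+d\delta(x)$. The last condition in the definition of ordinarity says that $\Phi$ carries a basis of $\Omega_\xi$ to a basis.

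The next proof uses the Frobenius splitting attached to a Frobenius lift, which goes back to Mehta and Srinivas \cite{MS87}.

\begin{prop}\label{ordinary}
If $K=\Q_p$, every normal $\delta$-domain is ordinary.
\end{prop}
\begin{proof}
We may take $\pi=p$. Modulo $p$, the exterior powers of $\Phi$ on $\Omega_\xi$ take values in closed forms and are right inverses of the Cartier operator. In particular $\bigwedge^n\Phi\not\equiv0$.

The different of $R_\xi$ over $\phi(R_\xi)$ is generated by the Jacobian, that is by $p^n$. By normality, $\psi=p^{-n}\phi^{-1}\circ\Tr_{R/\phi(R)}$ therefore maps $R$ to $R$. It satisfies $\psi(\phi(a)b)=a\psi(b)$ and $\psi(1)=1$, so it splits the Frobenius of $R/p$ and of its localizations.

Let $\p\ni p$ have height two, and let $A'$ be a finite \'etale local extension of the completion of $R_\p$. It is normal, and $\phi$ extends to a finite Frobenius lift on it. By lemma \ref{oneprime}, $\Spec A'/p$ is irreducible. Hence the one-dimensional domain $R_\p/p$ is geometrically unibranch, and every $y$ in its normalization satisfies $y^{p^m}\in R_\p/p$ for some $m$. Then $y=\psi^m(y^{p^m})\in R_\p/p$, so $R_\p/p$ is regular.
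\end{proof}

\section{Postcritically finite lifts}
In sections 3 to 5, $R$ is stable and ordinary and $n\geq1$. For every prime $\p\ni\pi$ of height two, $R_\p$ is then regular, hence factorial. We write $e(C)$ for the ramification index of $\phi$ along a divisor $C$. A fixed divisor $D$ contains $o$, so $e(D)=1$.

\begin{prop}\label{orbifold}
If $\phi$ is postcritically finite, there is a function $\nu$ from divisors to positive integers, equal to $1$ for all but finitely many divisors, such that $\nu(\phi C)=e(C)\nu(C)$ for all $C$.
\end{prop}
\begin{proof}
Let $D$ be a fixed divisor. We claim that for every $m\geq1$, exactly one divisor $D_m$ reaches $D$ for the first time after $m$ steps.

Let $\p$ be a generic point of the special fibre of the closure of $D$, so that $D=V(\q_\p)$. Every divisor whose orbit reaches $D$ passes through $\p$, since $\p$ is its own unique preimage. Conversely, by lemma \ref{witt}, every preperiodic divisor through $\p$ reaches $D$.

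Let $t\in R_\p$ be an equation of $D$, write $\phi(t)=gt$, and let $ty_m$ be a reduced equation of $\phi^{-m}(D)$. Let $J\in R_\p$ be the determinant of $\Phi$ in a basis of $\Omega_\p$. It is prime to $\pi$, so its divisor is $\sum(e(C)-1)C$, summed over the $C$ through $\p$. For $m\gg0$, all the ramified $C$ through $\p$ lie in $\phi^{-m-1}(D)$. Comparing divisors then gives
$$g\,\phi(y_m)=(\text{unit})\cdot J\,y_{m+1}.$$
Let $v(h)$ be the valuation of $\theta_\p(h)$. It is invariant under $\phi$, at least $1$ on nonunits, and finite on $g$, $J$ and the $y_m$. Thus
$$v(y_{m+1}/y_m)=v(g)-v(J).$$
Extend scalars in $\Omega_\p$ along $\theta_\p$. The image of $dt$ is nonzero, because $dt\neq0$ at the generic point of $D$, and $\Phi$ multiplies it by $\theta_\p(g)/\pi$. Since $\Phi$ is integral on the quotient by the saturation of this line, $v(J)\geq v(g)-1$.

It follows that $y_{m+1}/y_m$ has at most one prime factor for $m\gg0$. The number of divisors reaching $D$ in exactly $m$ steps is nondecreasing for $m\geq1$, since $\phi$ is surjective, and it is nonzero by lemma \ref{stable}. This proves the claim.

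Put $D_0=D$ and $\nu(D_m)=\prod_{i>m}e(D_i)$. Do this for every fixed $D$, and put $\nu=1$ on the divisors which are not preperiodic. There are finitely many ramified divisors and all are preperiodic, so $\nu$ has the required properties.
\end{proof}

\section{Construction of the formal group}
We assume here that $\phi$ is postcritically finite. Let $L=\Frac R$, and let $\mathcal E$ be the completed strict henselization of $R_\xi$. The map $\phi$ extends uniquely to a Frobenius lift on $\mathcal E$, and $\mathcal E^{\phi=1}=\OO_K$. By ordinarity, Lang's theorem and successive approximation,
$$M_0=(\Omega\otimes_R\mathcal E)^{\Phi=1}$$
has an $\OO_K$-basis $\omega_1,\dots,\omega_n$ which is an $\mathcal E$-basis of $\Omega\otimes_R\mathcal E$. Choose a basis $dx_1,\dots,dx_n$ of $\Omega_\xi$, and write $\omega_a=\sum_ic_{ai}dx_i$.

\begin{prop}\label{algebraic}
The $c_{ai}$ are algebraic over $L$.
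\end{prop}
\begin{proof}
We first uniformize the orbifold at $o$. By lemma \ref{stable}, there is a regular point $x\in\Lambda$ which lies on no divisor with $\nu>1$. Say $\phi^N(x)=o$. Let $O$ be the completion of $\hat R_o$ after extending scalars to an algebraic closure of $\breve K$. The map $\phi^N:\hat R_o\to\hat R_x$ gives a finite extension $O\subset O'$, with $O'$ regular local. Its ramification index along each prime divisor is the value of $\nu$ on the image, where $\nu=1$ on the divisors which do not come from $R$. By Abhyankar's lemma and purity of the branch locus, the normalization of $O'\otimes_OO'$ is \'etale over $O'$, hence split. So $O'/O$ is Galois, with some group $G_0$. Let $V$ be the cotangent space of $O'$.

Call a tensor over $L$ \emph{$\nu$-regular} if it is regular at $\xi$ and, for each divisor $C$, becomes regular over an extension of the local ring at $C$ of ramification index $\nu(C)$. This does not depend on the extension. The $\nu$-regular elements of $\Sym^d(\Omega\otimes L)$ and of its dual form finite reflexive $R$-modules $\mathcal A_d$ and $\mathcal A_d^*$. By proposition \ref{orbifold} and ordinarity, they are stable under $\Phi=\pi^{-d}\phi^*$ and under its contragredient $\Phi^*$, respectively. Their natural pairing takes values in $R$. Evaluating it at $o$ gives
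$$\langle\ ,\ \rangle:\mathcal A_d/I\mathcal A_d\times\mathcal A_d^*/I\mathcal A_d^*\to W,\qquad\langle\Phi a,\Phi^*b\rangle=\sigma\langle a,b\rangle.$$
Checking in codimension one shows that $\mathcal A_d\otimes O$ and $\mathcal A_d^*\otimes O$ are the modules of $G_0$-invariant regular tensors on $O'$. Since taking invariants is exact, the pairing has rank $\dim(\Sym^dV)^{G_0}$.

The finite $W$-module $\mathcal A_d/I\mathcal A_d$ is the direct sum of a part on which $\Phi$ is topologically nilpotent and a part spanned by fixed vectors. The first part pairs to zero with everything. Fixed vectors lift to fixed vectors of $\mathcal A_d$, because $\Phi^m(I\mathcal A_d)\subset\m^m\mathcal A_d$. Hence
$$\dim_K\mathcal A_d[1/\pi]^{\Phi=1}\geq\dim(\Sym^dV)^{G_0}.$$
So the graded subalgebra $\bigoplus_d\mathcal A_d[1/\pi]^{\Phi=1}$ of $K[\omega_1,\dots,\omega_n]$ has dimension at least $c\,r^n$ in degrees $\leq r$, for some $c>0$. It must contain $n$ elements whose leading monomials are multiplicatively independent, and so it has transcendence degree $n$.

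This subalgebra lies in the polynomial ring $L[dx_1,\dots,dx_n]$, over which each $\omega_a$ is therefore algebraic. Specializing the $dx_i$ to general $\lambda_i\in L$ shows that $\sum_ic_{ai}\lambda_i$ is algebraic over $L$, and the result follows.
\end{proof}

The field $L'=L(c_{ai})\subset\mathcal E[1/\pi]$ does not depend on the bases chosen, and is stable under $\phi$. Let $R'\subset\mathcal E$ be the integral closure of $R$ in $L'$, and let $X'=\Spec R'[1/\pi]$.

\begin{lemm}\label{cover}
$R'$ is a stable $\delta$-domain, and $L'/L$ is Galois.
\end{lemm}
\begin{proof}
The ring $R'$ is a normal complete local domain, finite over $R$. By lemma \ref{oneprime}, $R'\cap\pi\mathcal E$ is its only prime above $\xi$. This prime has uniformizer $\pi$, so it equals $\pi R'$. Thus $R'$ is a $\delta$-domain, and it is stable by lemma \ref{stable}. The $\pi$-adic completion of $L'$ has degree $[L':L]$ over that of $L$. The Galois group $H$ of $\mathcal E$ over the completion of $R_\xi$ preserves $M_0$, hence $L'$, and so it induces $[L':L]$ automorphisms of $L'$.
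\end{proof}

\begin{lemm}\label{coordinates}
We have $\hat R'_o=\breve K[\![z_1,\dots,z_n]\!]$, with $dz_a=\omega_a$ and $\phi(z_a)=\pi z_a$.
\end{lemm}
\begin{proof}
The $\omega_a$ are rational forms on $X'$ with $\phi^*\omega_a=\pi\omega_a$. They are closed: the coefficients $c\in\mathcal E[1/\pi]$ of $d\omega_a$ in the basis $\omega_i\wedge\omega_j$ satisfy $c=\pi\phi(c)$, so they vanish.

In characteristic zero, a pole of a $1$-form persists under finite pullback. The union $Z$ of the polar divisors therefore satisfies $\phi^{-1}(Z)\subset Z$, and is empty by lemma \ref{stable}. The same argument then applies to the zero divisor of $\omega_1\wedge\dots\wedge\omega_n$. So the $\omega_a$ form a basis of differentials at every regular point of $X'$.

Choose a regular point $x$ with $\phi^N(x)=o$, and let $\iota=\phi^N:\hat R'_o\to\hat R'_x$. We have $\hat R'_x=K'[\![y_1,\dots,y_n]\!]$ with $K'/\breve K$ finite and $dy_a=\pi^N\omega_a=\iota^*\omega_a$. Let $z_a\in\hat R'_o$ be the trace of $y_a$ along $\iota$, divided by the degree. Then $z_a(o)=0$ and $dz_a=\omega_a$, so $\iota(z_a)=y_a$ and $\phi(z_a)=\pi z_a$. Finally, $\iota(\hat R'_o)$ is a normal ring between $\breve K[\![y]\!]$ and $K'[\![y]\!]$ with residue field $\breve K$, so it is $\breve K[\![y]\!]$.
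\end{proof}

The eigenspace $(\hat R'_o)^{\phi=\pi}$ is $\bigoplus Kz_a$. For a lattice $M$ in it, with basis $m_1,\dots,m_n$, we put
$$R(M)=W[\![\exp_\LT(m_1),\dots,\exp_\LT(m_n)]\!]\subset\hat R'_o.$$
This ring does not depend on the basis. It is the coordinate ring of $\LT^n_W$, and $\phi$ acts on it through $\sigma$ and $[\pi]$.

\begin{prop}\label{group}
There is a lattice $M$ such that $R'=R(M)$.
\end{prop}
\begin{proof}
Let $\n$ be the maximal ideal of $\hat R'_o$ and let $I_j=R'\cap\n^j$. Then $I_j/I_{j+1}$ is a $W$-lattice in $\n^j/\n^{j+1}$. It is stable under $\phi/\pi$, since $\phi(h)/\pi\equiv\delta(h)\bmod\n^{j+1}$ for $h\in I_j$. For $j\geq2$, this operator is topologically nilpotent.

Choose $r$ such that the classes of the $\pi^rz_a$ lie in $I_1/I_2$, and put $t_a=\exp_\LT(\pi^rz_a)$, so that $\phi(t_a)=[\pi](t_a)$. We show by Dwork's argument that $t_a\in R'$. Suppose that $t_a=s+\epsilon$ with $s\in I_1$, $\epsilon\in\n^j$ and $j\geq2$. The element $(\phi(s)-[\pi](s))/\pi$ of $R'$ is congruent to $(1-\phi/\pi)\epsilon$ modulo $\n^{j+1}$. Hence the class of $\epsilon$ lies in $I_j/I_{j+1}$, and we can correct $s$ by an element of $I_j$. The corrections converge in $R'$ by Chevalley's lemma, so $t_a\in R'$.

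Let $B=W[\![t_1,\dots,t_n]\!]=R(M_1)$, where $M_1$ is spanned by the $\pi^rz_a$. Since $\delta(t_a)=t_a$, lemma \ref{finite} shows that $R'$ is finite over $B$. Each $dt_a$ is a unit multiple of $\omega_a$ on $X'$. So $X'\to Y=\Spec B[1/\pi]$ is \'etale in codimension one, and \'etale by purity.

By lemma \ref{finite} again, some $\phi^m$ sends the whole fibre above the origin of $Y$ to $o$. The two maps $\phi^m\circ\mathrm{pr}_i:X'\times_YX'\to X'$ have the same composite with the \'etale map $X'\to Y$. They agree above the origin of $Y$, and that fibre meets every connected component. Hence they are equal, and $\phi^m(R')\subset B$ by descent. In other words,
$$R(M_1)\subset R'\subset R(\pi^{-m}M_1).$$
After adjoining the points of $\LT[\pi^m]$ to $\breve K$, the outer extension is generically Galois with group $\LT[\pi^m]^n$. The subgroup corresponding to $R'$ is stable under the Galois group of $\breve K$, which acts through all of $\OO_K^\times$ by Lubin--Tate theory. It is therefore an $\OO_K$-submodule, and corresponds to a lattice $M$. The rings $R'$ and $R(M)$ are the integral closure of $B$ in the same field.
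\end{proof}

\begin{coro}\label{quotient}
The ring $R$ satisfies condition (1) of theorem \ref{B}, with $G=\mathrm{Gal}(L'/L)$. Every $\sigma^j$-semilinear automorphism of $R$ commuting with $\phi$ lifts to an automorphism of $R(M)$ given by $\sigma^j$ and an element of $\GL(M)$.
\end{coro}
\begin{proof}
A $\sigma^j$-semilinear automorphism of $R(M)$ commuting with $\phi$ acts $K$-linearly on $\bigoplus Kz_a$. It preserves $M$, which is the set of $z$ with $\exp_\LT(z)\in R(M)$. This applies to the elements of $G$, and $R=R(M)^G$. An automorphism of $R$ as in the statement extends to $\mathcal E$, still commutes with $\phi$, and so preserves $M_0$, $L'$ and $R'$.
\end{proof}

\section{Commuting automorphisms}
Let $u$ be a $W$-automorphism of $R$ commuting with $\phi$, such that $o$ is an isolated fixed point of $u^j$ for every $j\geq1$. This holds in particular if $u$ is nonresonant at $o$. The aim of this section is the following result.

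\begin{theo}\label{preper}
Assume that $K=\Q_p$ or that $u$ is nonresonant. Then every divisor which is periodic under $u$ is preperiodic under $\phi$.
\end{theo}

Let $J_j$ be the ideal generated by the $u^j(h)-h$ for $h\in R$. It is a $\delta$-ideal, so lemma \ref{finite} shows that $R/J_j$ is finite over $W$ and that the fixed points of $u^j$ lie in $\Lambda$. Conversely, each point of $\Lambda$ is fixed by a power of $u$, since the fibres of $\phi^m$ are finite. As $k$ is algebraic over $\mathbf F_p$, the automorphism $u$ has finite order on each $R/\m^N$. So for each $N$, some $J_j$ is contained in $\m^N$.

\begin{lemm}\label{koszul}
Let $Z$ be the quotient of $R$ by a prime fixed by $u$.
\begin{enumerate}
\item If $\pi\neq0$ in $Z$, then $\Spec Z$ meets $\Lambda$.
\item If $\pi=0$ in $Z$, every element of $\Frac Z$ fixed by a power of $u$ lies in $k$.
\end{enumerate}
\end{lemm}
\begin{proof}
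We may assume that $d=\dim Z\geq1$. If (1) fails, or in case (2), all the ideals $J_jZ$ have finite colength. We use a theorem of Roberts and Schenzel \cite[Theorems 8.1.1 and 8.1.2]{BH}: there is $c\neq0$ in $Z$ which kills $H_{N-d+1}$ of every complex of finite free $Z$-modules in degrees $0,\dots,N$ whose homology has finite length.

Write $Z$ as a quotient of $W[\![Y_1,\dots,Y_N]\!]$ in case (1), and of $k[\![Y_1,\dots,Y_N]\!]$ in case (2). For every series $f$, we have in $Z$
$$f(u^jY)-f(Y)=\sum_if^{[i]}\cdot(u^jY_i-Y_i),\qquad f^{[i]}\equiv\partial f/\partial Y_i\bmod J_j.$$
If $f$ vanishes in $Z$, then $df\in Z^N$ is therefore congruent modulo $J_j$ to a $1$-cycle of the Koszul complex of the sequence $(u^jY_i-Y_i)$. So is $b\,da-a\,db$, if $a/b$ is fixed by $u^j$. The product of $c$ with $N-d+1$ such cycles is a boundary, so it has coefficients in $J_jZ$. Letting $j$ become highly divisible, we conclude that any $N-d+1$ of these differentials are linearly dependent over $\Frac Z$.

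In case (1), the equations of $Z$ have $N-d+1$ independent differentials by the Jacobian criterion, a contradiction. In case (2) they have $N-d$, so every fixed element has zero differential. It is then a $p$-th power, and its $p$-th root is again fixed. Thus it lies in $\bigcap_i(\Frac Z)^{p^i}=k$.
\end{proof}

\begin{lemm}\label{eigenvalue}
If $x\in\Lambda$ is a regular point fixed by $\gamma=u^j$, no eigenvalue of $\gamma$ on the cotangent space at $x$ is a root of unity.
\end{lemm}
\begin{proof}
Otherwise we may assume that $1$ is an eigenvalue. For $O=\hat R_o$ or $\hat R_x$, let $O^0$ be the quotient of $O$ by the ideal generated by $\bigcap_r(\gamma-1)^rO$. Diagonalizing the semisimple part of $\gamma$ shows that $\dim\hat R_x^0\geq1$. An iterate of $\phi$ makes $\hat R_x^0$ finite over $\hat R_o^0$, so $\dim\hat R_o^0\geq1$.

The map $\phi$ is an automorphism of $\hat R_o^0$, with positive slopes on the maximal ideal. The slope decomposition of its Artinian quotients exhibits $\hat R_o^0$ as the completion of a finitely generated, positively graded algebra. The automorphism $\gamma$ preserves the grading and is unipotent in each degree. By Borel's fixed point theorem, it fixes a geometric point of the Proj of this algebra, and by unipotence it fixes the corresponding curve pointwise. This contradicts the fact that $o$ is isolated.
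\end{proof}

Let now $C=V(\cc)$ be a divisor which is periodic under $u$. Put $C_m=\phi^m(C)=V(\cc_m)$, and let $L_m$ be its function field. The ideals $\cc_m+\pi R$ all have the same finite set $\Sigma$ of minimal primes. Replacing $u$ by a power, we assume that it fixes $\cc$, hence every $\cc_m$, and every $\p\in\Sigma$.

Choose a system of parameters $(\pi,y_1,\dots,y_n)$ of $R$ such that $(\pi,y_1,\dots,y_{n-1})$ is one for $R/\cc$. Then $R/\cc_m$ is a finite extension of $B=W[\![y_1,\dots,y_{n-1}]\!]$. Let $d_m$ be its degree. We first show that $(d_m)$ is bounded, by separate arguments in the two cases.

\begin{prop}\label{boundnonres}
If $u$ is nonresonant, then $(d_m)$ is bounded.
\end{prop}
\begin{proof}
By lemma \ref{koszul}, we may replace $C$ by some $C_m$ and assume that $o\in C$. The characteristic polynomial of $u$ on $\hat R_o/\n^j$ has coefficients in $K$, since $u$ commutes with the bijection $\phi$. By nonresonance and Dickson's lemma, only finitely many monomials in the eigenvalues of $u$ on $\n/\n^2$ take a given value. So $\hat R_o$ is the product of the generalized kernels of the $\Pi(u)$, for $\Pi\in K[T]$ irreducible, and these are finite dimensional and $\phi$-stable. One of them, $V$, contains an element $g\neq0$ of the $u$-stable ideal $\cc\hat R_o$.

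The elements of $V$ extend to functions on the rigid generic fibre $X^\rig$ of $R$. Indeed, let $z$ be a basis of $V$, write $\phi(z)=Az$, and choose $f$ with entries in $R[1/\pi]$ such that $f\equiv z\bmod\n^N$. Then $A^{-1}\phi(f)-f$ has entries in $I^NR[1/\pi]$. On each affinoid, $\phi^m(I)$ has size $O(|\pi|^m)$, because $\phi(h)=h^q+\pi\delta(h)$ and $\delta(I)\subset I$. So for $N$ large, $(A^{-1}\phi)^mf$ converges on $X^\rig$, and the limit has expansion $z$ at $o$.

The generic fibre of a normal complete local domain is normal and connected \cite[\S7.3]{dJ95}, so $X^\rig$ and the $C_m^\rig$ are irreducible. Hence $g$ vanishes on $C^\rig$, and $g_m=\phi^{-m}(g)\in V$ vanishes on $C_m^\rig$. By Baire's theorem, there is $b\in(\pi W)^{n-1}$ such that, for every $m$, the fibre of $C_m$ above $b$ has $d_m$ geometric points, none of which lies on another component of $\{g_m=0\}$.

For $h\in\cc$ we have $\phi^m(h)\equiv h^{q^m}\bmod\pi$, so $|h|\leq|\pi|$ on $C_m^\rig$. These fibres therefore lie in a fixed affinoid curve, defined by $y_i=b_i$ for $i<n$ and $|h|\leq|\pi|$ for $h\in\cc$. Their points are isolated zeros of $g_m$ on it. But the functions in a finite dimensional space have boundedly many isolated zeros on an affinoid curve. To see this, normalize the curve and take norms to a disc. The norms lie in a finite dimensional subspace of $\breve K\langle T\rangle$, on which the Weierstrass degree is bounded.
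\end{proof}

Suppose now that $K=\Q_p$ and $\pi=p$. Fix $\p\in\Sigma$, and put $\kappa=\kappa(\p)$ and $\kappa_i=(\kappa^\sep)^{1/p^i}$. Let $s\in R_\p$ lift a uniformizer of $R_\p/p$. Call an automorphism $\gamma$ of $\overline\kappa$ \emph{admissible} if it extends some $u^j$ with $j\geq1$, and let $c_\gamma\in\kappa^\times$ be the residue of $u^j(s)/s\in R_\p/p$. By lemma \ref{koszul}, applied to the coefficients of minimal polynomials, the fixed field of $\gamma$ is $k$.

\begin{lemm}\label{cartier}
There is $i\geq0$ with the following property: if $\gamma$ is admissible, $d\geq1$, $\tau\in\overline\kappa$ and $\gamma(\tau)-c_\gamma^d\tau\in\kappa_i$, then $\tau\in\kappa_i$.
\end{lemm}
\begin{proof}
The hypothesis on $\tau$ persists when $\gamma$ is replaced by a power. Let $V$ be the finite group of fixed vectors of the $p$-linear operator $\Phi$ on $\Omega_\p\otimes\kappa^\sep$. For $m\gg0$, the image of $\Phi^m$ lies in the span of $V$. Let $\rho$ be the surjection onto $\Omega_{\kappa^\sep}$, and let $\mathcal C$ be the Cartier operator. We have $\mathcal C\rho\Phi=\rho$ in every exterior degree. Iterating this in degree $n-1$ shows that $\rho(V)$ contains a basis of $\Omega_{\kappa^\sep}$. This basis is fixed by $\mathcal C$, and we may assume that it is fixed by $\gamma$. A form fixed by $\gamma$ then has coordinates in $k$, so it is exact only if it is zero.

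Suppose first that $\gamma_0(a)=c_{\gamma_0}^ra$ for some admissible $\gamma_0$, some $r\geq1$ and some $a\in\kappa^\times$. Choose $i$ such that $a^{1/r}\in\kappa_i$. Replacing $\gamma$ by a power, we get $\gamma(a^{1/r})=c_\gamma a^{1/r}$. Then $\tau'=\tau/a^{d/r}$ satisfies $\gamma(\tau')-\tau'\in\kappa_i$. If $\tau'\notin\kappa_i$, let $l>i$ be minimal such that $f=\tau'^{p^l}\in\kappa^\sep$. The form $df$ is nonzero, exact and fixed by $\gamma$, which is impossible.

If there are no such $\gamma_0,r,a$, take $i=0$. If $\tau\notin\kappa^\sep$, let $l\geq1$ be minimal such that $f=\tau^{p^l}\in\kappa^\sep$. Then $\gamma(df)=c_\gamma^{dp^l}df\neq0$. A nonzero coordinate of $df$ satisfies the same equation, and its norm to $\kappa$ contradicts our assumption.
\end{proof}

\begin{prop}\label{boundQp}
If $K=\Q_p$, then $(d_m)$ is bounded.
\end{prop}
\begin{proof}
We have $d_m=\sum e_wf_w$, summed over the valuations $w$ of $L_m$ above $pB$. Each $w$ is centered at some $\p\in\Sigma$. The embedding $\phi^m:L_m\to L_0$ bounds the number of $w$, their ramification indices, and the separable degrees of their residue fields over $\kappa=\kappa(\p)$. It thus suffices to show that the residue field of $w$ lies in $\kappa_i$, with $i$ as in lemma \ref{cartier}. We argue as in MacLane's theory of key polynomials.

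Normalize $w$ by $w(p)=1$, and adjoin $p^{1/e_w}$ to the completion of $L_m$. A power of $u$ fixes $w$ and extends to this field, fixing $p^{1/e_w}$. Extend its residual action to an admissible $\gamma$. Write the completion of $R_\p$ as $\mathcal W[\![s]\!]$, with $\mathcal W$ a Cohen ring of $\kappa$. For $h\in\mathcal W[\![s]\!]$ with $w(h)<\infty$, let $\ell(h)\in\overline\kappa$ be the residue of $h/p^{w(h)}$. We have to show that $\ell(h)\in\kappa_i$.

By Weierstrass preparation, we may assume that $h$ is a distinguished polynomial, and we use induction on its degree $d\geq1$. Weierstrass division gives $\gamma(h)=Qh+r$, where $\deg r<d$ and $Q$ is a unit with residue $c_\gamma^d$. Since $w(\gamma h)=w(h)$, we have $w(r)\geq w(h)$. So $\gamma(\ell(h))-c_\gamma^d\ell(h)$ is $0$ or $\ell(r)$, and lies in $\kappa_i$ by induction. Lemma \ref{cartier} concludes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{preper}]
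We know that $d_m\leq d$ for some $d$. Suppose that the $C_m$ are pairwise distinct.

\emph{Step 1: for $\p\in\Sigma$, the prime $\q_\p$ defines a fixed divisor.}
We have to show that $\q_\p\neq0$. There is a monic polynomial $Q_m\in B[T]$ of degree $d$ with $Q_m(y_n)\in\cc_m$. If $\q_\p=0$, lemma \ref{witt} shows that $Q_m(y_n)\to0$ in $R$. The same then holds in $B[\![y_n]\!]$, over which $R$ is finite. This is absurd, since $Q_m$ is monic of degree $d$.

Let $D$ be one of these divisors, and choose $t\in\bigcap_{\p\in\Sigma}\q_\p$ vanishing to order exactly $1$ along $D$. By proposition \ref{normalization}, the closure of $D$ has irreducible special fibre, so it is finite over $B$. Lemma \ref{witt} shows that, for each $N$, the element $\phi^m(t)/\pi^N$ is integral over $R/\cc$ for $m\gg0$. Hence $t\to0$ uniformly on $C_m$. For $m\gg0$ we have $t\notin\cc_m$, and we write
$$N_{L_m/\Frac B}(t)=\pi^{a_m}h_m,\qquad h_m\in B\setminus\pi B.$$

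\emph{Step 2: the order at the origin of $h_m\bmod\pi$ is bounded.}
Give $\Frac B$ the rank two valuation $\pi^ah\mapsto(a,\ord\overline h)$, for $h\in B\setminus\pi B$. Let $(w,w')$ be one of its finitely many extensions to $L_0$, with values in $\Q^2$, and let $\p\in\Sigma$ be the center of $w$. For $f\in R_\p\setminus\q_\p R_\p$, lemma \ref{witt} gives $w'(\phi^mf)=O(q^m)$ for $m\gg0$. A generator $t_\p$ of $\q_\p R_\p$ satisfies $\phi(t_\p)=gt_\p$ with $g\notin\q_\p R_\p$, and no $\phi^m(t_\p)$ vanishes on $C$. Summing a geometric series gives $w'(\phi^mt_\p)=O(q^m)$. Hence $w'(\phi^mt)=O(q^m)$.

Now take an extension of the valuation of $\Frac B$ to $L_m$, and extend it along $\phi^m:L_m\to L_0$. Since $\phi^m(h)\equiv h^{q^m}\bmod\pi$ for $h\in B$, the result is one of the $(w,q^{-m}w')$. So the second coordinate of the value of $t$ is bounded independently of $m$. As $\ord\overline h_m$ is the sum of $d_m\leq d$ such coordinates, it is bounded.

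\emph{Step 3: a general point $x\in\Lambda\cap D$ lies on $C_m$ for $m\gg0$.}
Here general means that $X$ is regular at $x$, and that $t$ and the $y_i-y_i(x)$ for $i<n$ are local coordinates there. We extend scalars so that $x$ is rational, and let $\mathcal U$ be a small closed polydisc around $x$ in these coordinates.

We first check that $C_m$ meets $\mathcal U$ for $m\gg0$. Let $f_1,\dots,f_r$ generate $I$. Choose $f=\sum\lambda_if_i$ with $\lambda_i\in W$ such that $|f(x)-f(x')|=\max_i|f_i(x)-f_i(x')|$ for the finitely many $x'\in C_m$ having the same image as $x$ in $\Spec B$. Let $Q\in B[T]$ be the characteristic polynomial of $f$ on $L_m$. Then $Q(f)\in\cc_m$, so its value at $x$ tends to $0$ by lemma \ref{witt}(2). This value is a product of at most $d$ factors $f(x)-f(x')$. Hence some $x'$ tends to $x$.

Since $t\to0$ uniformly on $C_m$, Weierstrass preparation shows that the ideal of $C_m\cap\mathcal U$ is generated by a monic polynomial $g_m$ in $t$, of degree $j_m\in[1,d]$, with $g_m-t^{j_m}\to0$. Let $\gamma$ be a power of $u$ fixing $x$. It preserves $D$ and $C_m$. On a small disc around $x$ in the $t$-axis, independent of $m$, we therefore have $\gamma(g_m)=c_mg_m$ with $c_m$ analytic. The Gauss norm is multiplicative, so $c_m-(\gamma(t)/t)^{j_m}\to0$ on this disc. The value of $\gamma(t)/t$ at $x$ is not a root of unity, by lemma \ref{eigenvalue}. Thus $c_m(x)\neq1$ for $m\gg0$. But $g_m(x)=c_m(x)g_m(x)$, so $g_m(x)=0$.

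\emph{Step 4.}
If $x\in C_m\cap D$, then $h_m$ vanishes at the image of $x$ in $\Spec B$. By lemma \ref{stable}, the images of the points of step 3 form a countable dense subset of $\Spec B$. Chevalley's lemma then shows that $h_m\to0$ in $B$, which contradicts step 2.
\end{proof}

\section{Lubin's conjecture in several variables}

\begin{proof}[Proof of theorem \ref{B}]
The case $n=0$ is trivial. The assertion on ordinarity is proposition \ref{ordinary}, and $(2)\Rightarrow(1)$ is corollary \ref{quotient}.

If (1) holds, take $c\in\OO_K^\times$ of infinite order. Then $[c]$ induces an automorphism of $R$ whose eigenvalues at $o$ are positive powers of $c$. This gives (3) and (4).

An automorphism commuting with $\phi$ permutes the finitely many divisors along which $\phi$ ramifies. Theorem \ref{preper} therefore gives $(3)\Rightarrow(2)$, and $(4)\Rightarrow(2)$ when $K=\Q_p$.

Finally, in any presentation as in (1), $G$ acts faithfully modulo $\pi$. The cover $\LT^n_W$ is then unramified at $\xi$, and its invariant differentials give a basis of $M_0$. So $G$ is the image of the Galois group $H$ in $\GL(M_0)$, which depends only on $(R,\phi)$.
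\end{proof}

For power series, stability does not have to be assumed.

\begin{lemm}\label{autostable}
Under the hypotheses of theorem \ref{A}, $\det P'(0)\neq0$.
\end{lemm}
\begin{proof}
Over $\overline K$, the semisimple part of the formal automorphism $U$ commutes with $P$. Choose formal coordinates in which it is diagonal, with eigenvalues $\mu_i$. No $\mu_i$ is a root of unity, so there is a homomorphism $\lambda$ from the group they generate to $\Z$ with all $\lambda(\mu_i)\neq0$. The map $P$ is homogeneous for the weights $\lambda(\mu_i)$. It therefore preserves the coordinate subspace of positive weights, and that of negative weights. On each of them it is a finite polynomial self-map, so it acts injectively on the finite dimensional graded pieces of the coordinate ring. It is thus an automorphism of both subspaces, and $P'(0)$ is invertible.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
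Let $R=W[\![T_1,\dots,T_n]\!]$, let $\sigma$ act on coefficients, and put $\phi=\sigma\circ P^*$ and $u=U^*$. This $\delta$-domain is stable by lemma \ref{autostable}. It is ordinary by proposition \ref{ordinary} in case (a), and by hypothesis in case (b). Theorem \ref{B} and corollary \ref{quotient} give $R=R(M)^G$. The ring $\hat R_o=\breve K[\![z_1,\dots,z_n]\!]^G$ is regular, so $G$ is generated by reflections, by the Chevalley--Shephard--Todd theorem.

By corollary \ref{quotient}, $\sigma$ and $u$ lift to automorphisms $\tilde\sigma$ and $U_S^*$ of $R(M)$ which respect the group law. Then $P_S^*=\tilde\sigma^{-1}\phi$ is $W$-linear, respects the group law and lifts $P^*$. Conjugation by $\tilde\sigma$ fixes $P_S^*$ and permutes the finite sets $G$ and $G\,U_S^*$. So some $\tilde\sigma^a$ commutes with $G$, $P_S^*$ and $U_S^*$. Because $\GL(M)$ is profinite, $\tilde\sigma^a$ defines a continuous descent datum to the unramified extension $E/K$ of degree $a$. The formal group, its endomorphisms and the inclusion $R\subset R(M)$ descend to $\OO_E$, and give $S$, $P_S$, $U_S$ and $h$.
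\end{proof}

\begin{rema}
In theorem \ref{A}(a), it is not enough for $U$ to have infinite order. Take
$$P=((1+T_1)^p-1,\ T_2^p+p^{p+1}T_2),\qquad U=((1+T_1)^{1+p}-1,\ T_2).$$
If the conclusion held, the second factor of $P$ would be postcritically finite. Theorem \ref{B} would then give a subgroup of $\Z_p^\times$ of order $p+1$, and there is none.
\end{rema}

\begin{rema}
For $K\neq\Q_p$, ordinarity is a real restriction, already for $n=1$. We make no claim about the cases of conjecture \ref{conj} outside the hypotheses of theorem \ref{A}, and we do not know whether (4) implies (1) in theorem \ref{B} when $K\neq\Q_p$.
\end{rema}

\end{document}
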